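\documentclass[12pt,reqno]{amsart}

\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\si}{\operatorname{si}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\Rt}{\mathcal{R}}

\title{Lehmer's conjecture for arbitrary posets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Linear extension, adjacent transposition, Gray code, Lehmer path, spur, sign-imbalance.}

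\subjclass[2020]{05A05, 05C38, 05C45, 06A07}

\begin{document}

\begin{abstract}
We prove that the linear extensions of every finite poset can be traversed by adjacent transpositions along a path with single spurs. Lehmer conjectured this in 1965 for disjoint unions of chains, and that case was recently settled by Verhoeff. We further show that the path can be taken to be a cycle unless the poset is a chain apart from one element, and that at most one third of the linear extensions need to lie off this cycle. The fraction is best possible. The proof is self-contained and uses no computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\label{sec:background}

A \emph{linear extension} of a finite poset $P$ is a word that contains each element of $P$ once, with $x$ to the left of $y$ whenever $x<y$. We write $e(P)$ for the number of these words. They are the vertices of a graph $G(P)$, in which two words are joined if they differ by an exchange of two adjacent letters. For example, the poset with relations $a<c$ and $b<d$ has the following graph:
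\begin{align}\label{eq:2+2}
\vcenter{\hbox{\begin{tikzpicture}[scale=0.9]
\node (A) at (0,0) {$acbd$};
\node (B) at (2.2,0) {$abcd$};
\node (C) at (4.2,0.8) {$abdc$};
\node (D) at (4.2,-0.8) {$bacd$};
\node (E) at (6.2,0) {$badc$};
\node (F) at (8.4,0) {$bdac$};
\draw (A)--(B)--(C)--(E)--(F);
\draw (B)--(D)--(E);
\end{tikzpicture}}}
\end{align}

When $P$ is an antichain, the classical algorithm of Johnson~\cite{Joh1963} and Trotter~\cite{Tro1962} gives a Hamilton path in $G(P)$. In general there is a parity obstruction. The graph $G(P)$ is bipartite, its two classes being the even and the odd permutations. The absolute difference $\si(P)$ of the sizes of these classes is the \emph{sign-imbalance} of $P$, and no Hamilton path exists if $\si(P)\ge 2$. This already happens in \eqref{eq:2+2}.

In 1965, Lehmer~\cite{Leh1965} proposed to get around this obstruction by allowing a traversal to step aside to a neighbor and come straight back.

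\begin{definition}\label{def:Lehmer}
A \emph{Lehmer path} (resp.~\emph{Lehmer cycle}) in a graph consists of a path (resp.~cycle) $C$ and a set of pairwise disjoint edges, called \emph{spurs}, which match all vertices outside $C$ to vertices of $C$. The end of a spur on $C$ is its \emph{base}, and the other end is its \emph{tip}. We say that the tip is \emph{attached} to the base. A vertex of $C$ that is not a base is \emph{plain}.
\end{definition}

Walking along $C$ and making a round trip along each spur, one visits every base twice and every other vertex once. For instance, the $4$-cycle in \eqref{eq:2+2} is a Lehmer cycle with the two tips $acbd$ and $bdac$.

Lehmer conjectured that the permutations of any multiset admit such a traversal by adjacent exchanges. These permutations are the linear extensions of a disjoint union of chains. The conjecture appears as a research problem in Knuth's book \cite[Section~7.2.1.3, Exercise~53]{Knu2011}. Building on a theorem of Stachowiak~\cite{Sta1992} and on his own earlier work \cite{Ver2017}, Verhoeff~\cite{Ver2026} proved it in 2026.

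\begin{theorem}[Verhoeff]\label{th:Verhoeff}
If $P$ is a disjoint union of chains, then $G(P)$ has a Lehmer path.
\end{theorem}

Much less is known for other posets. Ruskey~\cite{Rus1992} conjectured that if $\si(P)=0$, then the linear extensions of $P$ can be listed so that successive ones differ by a transposition, not necessarily of adjacent letters. Hamilton paths, with one kind of transposition or the other, have been found for several special families \cite{PR1991,Rus1992,Sta1992,Wes1993}. The closest result that applies to all posets is due to Pruesse and Ruskey~\cite{PR1994}, who found a Hamilton cycle in the prism $G(P)\times K_2$. This yields a closed walk in $G(P)$ that visits each vertex at most twice, but such a walk may retrace long paths rather than single edges.

\subsection{Main result and motivation}\label{sec:main}

The parity obstruction is present for general posets just as it is for multisets, so it is natural to ask whether Lehmer's remedy always works. To our knowledge this question has been open, although we have not seen it recorded as a formal conjecture. We answer it affirmatively, and we also determine when the traversal can be closed up.

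Call a poset \emph{slim} if it is a chain or becomes one after the deletion of a single element.

\begin{theorem}\label{th:main}
For every finite poset $P$, the graph $G(P)$ has a Lehmer path. More precisely:
\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=*, itemsep=2pt]
\item if $P$ is slim, then $G(P)$ is itself a path;
\item if $P$ is not slim, then $G(P)$ has a Lehmer cycle with at most $e(P)/3$ spurs.
\end{enumerate}
\end{theorem}

The only cycle in \eqref{eq:2+2} misses two of the six vertices, so the constant $1/3$ cannot be lowered.

\begin{remark}\label{rmk:compare}
Our proof does not use Theorem~\ref{th:Verhoeff}, and hence also gives a short new proof of Lehmer's original conjecture. For multisets, however, Verhoeff's result is more precise about the number of spurs. He shows that the tips can be taken to be the \emph{stutter words}, in which positions $2j-1$ and $2j$ carry equal letters for every $j$; there are exactly $\si(P)$ of them. We do not minimize the number of spurs for an individual poset, and in particular we do not settle Ruskey's conjecture.

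The analogs of stutter words for a general poset are the linear extensions with comparable letters in positions $2j-1$ and $2j$ for every $j$. They cannot always serve as tips. Indeed, if $P$ is an ordinal sum of copies of the four-element Boolean lattice, then all linear extensions are of this kind.
\end{remark}

\subsection{Outline}\label{sec:outline}

We build $P$ from the bottom up, one element at a time. There are two tasks:
\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=*, itemsep=2pt]
\item find an order ideal of $P$ with a Lehmer cycle that satisfies certain extra conditions;
\item show that such a cycle can be lifted, with the same conditions, when a maximal element is added.
\end{enumerate}
Section~\ref{sec:admissible} introduces these conditions and carries out the first task. The second is the subject of Section~\ref{sec:lifting}. There the new letter is swept back and forth as in the Johnson--Trotter algorithm, and extra vertices are absorbed by detours along $4$-cycles, a standard device that is also used in \cite{Sta1992,Ver2017}. The new ingredient is the pair of conditions (A1) and (A2) below, which allow every parity conflict to be resolved locally.

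Theorem~\ref{th:main} and some consequences are derived in Section~\ref{sec:proof}, and Section~\ref{sec:outlook} collects open questions.

\subsection{List of notation}

The following symbols are used in several places.

\begin{itemize}[leftmargin=2.75cm, labelwidth=2.75cm, labelsep=0pt, align=left, itemsep=2pt, topsep=6pt]
\item[$G(P)$] graph of the linear extensions of $P$ (Section~\ref{sec:background})
\item[$e(P)$] number of linear extensions of $P$ (Section~\ref{sec:background})
\item[$\si(P)$] sign-imbalance of $P$ (Section~\ref{sec:background})
\item[$\ell(L)$] number of letters of $L$ that the new letter can pass (Section~\ref{sec:fibers})
\item[$L^h$] the word $L$ with the new letter inserted at height $h$ (Section~\ref{sec:fibers})
\item[$\Rt(L,m)$] standard route from $L^0$ to $L^m$ (Section~\ref{sec:routes})
\item[$\gain(L)$] contribution of $L$ to the spur count in (A3) (Section~\ref{sec:count})
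\end{itemize}

\section{Admissible cycles}\label{sec:admissible}

An edge of $G(P)$ has \emph{depth} $i$ if it exchanges the $i$-th and $(i+1)$-th letters from the right. It is \emph{shallow} if its depth is $1$, and \emph{deep} otherwise. The following observation will be used repeatedly.

\begin{fact}\label{fact:depth}
Distinct edges at the same vertex of $G(P)$ have distinct depths.
\end{fact}

\begin{definition}\label{def:admissible}
A Lehmer cycle $C$ in $G(P)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(A\arabic*)}, leftmargin=*, itemsep=2pt]
\item Every spur is deep.
\item Let $u,v,w,x$ be consecutive vertices of $C$, in either direction, such that $uv$ is shallow and both $v$ and $w$ are bases. Then either $wx$ is shallow, or $wx$ has depth at least $3$ and $x$ is plain.
\item The number of spurs is at most $e(P)/3$.
\end{enumerate}
\end{definition}

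Note that (A2) holds trivially if no two bases are consecutive on $C$.

\begin{theorem}\label{th:seed}
Every finite poset that is not slim has an order ideal $Q$ such that $G(Q)$ has an admissible Lehmer cycle.
\end{theorem}

\begin{proof}
A nonempty poset is slim exactly when some element belongs to all of its incomparable pairs. In particular, a slim poset has no three-element antichain and no two disjoint incomparable pairs. Its linear extensions are determined by the position of that element, so its graph is a path.

Let $Q$ be minimal among the order ideals that are not slim. Then $Q-q$ is slim for every maximal element $q$ of $Q$. A unique maximal element would lie in no incomparable pair, and $Q$ would be slim. Four maximal elements would leave a three-element antichain after one is deleted. Hence $Q$ has two or three maximal elements. Let $R$ consist of the other elements of $Q$.

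Suppose first that there are three maximal elements $a,b,c$. Since $Q-a$ is slim and contains the incomparable pair $\{b,c\}$, the poset $R$ is a chain. If $R$ is nonempty, at most one of $a,b,c$ is incomparable with its top element, as otherwise deleting the third would leave a three-element antichain. We may therefore assume that $b$ and $c$ lie above all of $R$. The linear extensions of $Q-a$ are then $Rbc$ and $Rcb$. Inserting $a$ into these words in all permitted ways gives two paths, which cover $G(Q)$. Their ends with $a$ last are adjacent. So are their other ends, in which $a$ occupies the same position to the left of $b$ and $c$. We obtain a Hamilton cycle, and this is admissible.

Suppose next that there are two maximal elements $c,d$. Each element of $R$ lies below one of them. If $R$ were a chain, then $Q-c$ or $Q-d$ would be a chain and $Q$ would be slim. Thus $R$ is slim but not a chain, and $G(R)$ is a path with at least two vertices. The words $Lcd$ and $Ldc$, for $L\in G(R)$, form a ladder. Let $C$ be its boundary cycle, which passes through all of these words.

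In any other linear extension, $c$ or $d$ precedes an element of $R$. Say that $c$ is incomparable with $x\in R$. Some element belongs to all incomparable pairs of $Q-d$. Since $R$ contains such a pair, this element is not $c$, so it is $x$. Consequently $R-x$ is a chain lying below $c$, and $x<d$. The only linear extension in which $c$ precedes an element of $R$ is therefore $(R-x)\,cxd$. We attach it to $(R-x)\,xcd$ by an edge of depth $2$. If $d$ is incomparable with some $x'\in R$, we likewise attach $(R-x')\,dx'c$ to $(R-x')\,x'dc$.

If both spurs occur, then $x\ne x'$, and $\{x,x'\}$ is the only incomparable pair in $R$. In that event $C$ is a $4$-cycle and the two bases are opposite. Thus (A1) and (A2) always hold. So does (A3), because there are at most two spurs and $C$ has at least four vertices.
\end{proof}

\section{Adding a maximal element}\label{sec:lifting}

The goal of this section is the following lifting theorem.

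\begin{theorem}\label{th:lift}
Let $z$ be a maximal element of a finite poset $Q$. If $G(Q-z)$ has an admissible Lehmer cycle, then so does $G(Q)$.
\end{theorem}

We fix $Q$, $z$, and an admissible Lehmer cycle $C$ in $G(Q-z)$ for the whole section. A Lehmer cycle $\widetilde C$ in $G(Q)$ is constructed in Sections~\ref{sec:fibers}--\ref{sec:assembly}, and its admissibility is checked in Sections~\ref{sec:check} and~\ref{sec:count}.

\subsection{Fibers and rungs}\label{sec:fibers}

For a linear extension $L$ of $Q-z$, let $\ell(L)$ be the length of the longest suffix of $L$ that contains no element below $z$. For $0\le h\le \ell(L)$, let $L^h$ be obtained by inserting $z$ into $L$ so that exactly $h$ letters follow it. We call $h$ the \emph{height} of $L^h$. Every linear extension of $Q$ arises exactly once in this way.

The path $L^0,L^1,\ldots,L^{\ell(L)}$ is the \emph{fiber} of $L$. Its edge $L^{h-1}L^h$ has depth $h$. An edge of the form $L^hK^h$ is called a \emph{rung}.

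\begin{lemma}\label{le:rungs}
Let $LK$ be an edge of depth $i$ in $G(Q-z)$, and put $m=\min\{\ell(L),\ell(K)\}$.
\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=*, itemsep=2pt]
\item Either $\ell(L)=\ell(K)\ne i$, or $\{\ell(L),\ell(K)\}=\{i-1,i\}$.
\item There is a rung $L^hK^h$ for every $h\le m$ with $h\ne i$. Its depth is $i+1$ if $h<i$, and $i$ if $h>i$.
\item There are rungs at heights $0$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell(L)\notin\{i-1,i\}$, then the exchange does not change the position of the last letter below $z$, if there is one. Hence $\ell(K)=\ell(L)$. If $\ell(L)=i$, the exchange moves that letter one step to the right, so $\ell(K)=i-1$. Together with the same statements for $K$, this proves (1). The letter $z$ separates the two exchanged letters only at height $i$, and it lies to their right exactly when $h<i$. This proves (2). Finally, (1) shows that $m\ne i$, which gives (3).
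\end{proof}

In particular, a rung is shallow only if it lies over a shallow edge and has height at least $2$.

For a vertex $L$ of $C$, we define the \emph{cell} of $L$ as its fiber if $L$ is plain. If $L$ is a base, its cell is the union of its fiber and the fiber of its tip. The cells partition the vertices of $G(Q)$.

When a single cell is under discussion, we write $\ell=\ell(L)$ and $r_h=L^h$. If $L$ is a base with tip $T$, we also write $\ell'=\ell(T)$ and $s_h=T^h$, and we let $i$ be the depth of the spur $LT$. By (A1) we have $i\ge2$. Thus all rungs $r_hs_h$ are deep, and $\ell=0$ if and only if $\ell'=0$.

\subsection{Standard routes}\label{sec:routes}

Let $L$ be a vertex of $C$ with $\ell\ge1$. Let $m\ge1$ be such that
\begin{align}\label{eq:m}
m=\ell, \qquad\text{or}\qquad m=\ell-1 \text{ and no spur at $L$ has depth $\ell$}.
\end{align}
We define a Lehmer path $\Rt(L,m)$ in the cell of $L$, running from $r_0$ to $r_m$.

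If $L$ is plain, we take the path $r_0,r_1,\ldots,r_m$. When $m=\ell-1$, we attach $r_\ell$ to $r_m$. This spur has depth $\ell\ge2$.

If $L$ is a base, put
\[
f=\min\{\ell,\ell'\},\qquad g=\min\{f,m\},\qquad j=\min\{i,g\}-1 .
\]
Here $g\ge1$, so $j\ge0$. If $f=\ell-1$, then $i=\ell$ by Lemma~\ref{le:rungs}, and so $m=\ell$ by \eqref{eq:m}. Hence $(f,m)$ is one of $(\ell,\ell)$, $(\ell-1,\ell)$, $(\ell,\ell-1)$. There are rungs at heights $j$ and $f$. We start from the path
\begin{align}\label{eq:skeleton}
r_0,\ldots,r_j,\ s_j,\ldots,s_f,\ r_f,
\end{align}
followed by $r_m$ if $m\ne f$. This path misses the vertices $s_h$ with $h<j$, the vertices $r_h$ with $j<h<g$, and $s_{\ell+1}$ if it exists. We treat these as follows.
\begin{itemize}[leftmargin=*, itemsep=2pt]
\item Split the heights below $j$ into pairs $(j-2,j-1)$, $(j-4,j-3),\ldots$. For each pair $(h,h+1)$, replace the edge $r_hr_{h+1}$ by the detour $r_h,s_h,s_{h+1},r_{h+1}$. If $j$ is odd, then $s_0$ is left over, and we attach it to $r_0$.
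\item Heights $h$ with $j<h<g$ exist only if $i<g$, in which case $j=i-1$. Then attach $r_i$ to $r_{i-1}$. Split the heights strictly between $i$ and $g$ into pairs $(i+1,i+2)$, $(i+3,i+4),\ldots$. For each pair $(h,h+1)$, replace the edge $s_hs_{h+1}$ by the detour $s_h,r_h,r_{h+1},s_{h+1}$. If $r_{g-1}$ is left over, attach it to $s_{g-1}$.
\item If $\ell'=\ell+1$, which forces $i=\ell+1$, attach $s_{\ell+1}$ to $s_\ell$.
\end{itemize}
All rungs used here exist, since their heights are at most $f$ and differ from $i$.

\begin{lemma}\label{le:route}
Let $L$ be a base. Then $\Rt(L,m)$ is a Lehmer path with deep spurs, and it has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=*, itemsep=2pt]
\item Its last vertex $r_m$ is not a base.
\item If $r_0$ is a base, then $\ell\ge2$ and the path begins with $r_0,r_1$.
\item If $r_1$ is a base, then the path begins with $r_0,r_1,s_1$, and $s_1$ is not a base.
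\item If $\ell=1$, then the path is $r_0,s_0,s_1,r_1$, and its only possible base is $s_1$. Conversely, if $s_1$ is a base, then $\ell=1$ and $i=2$.
\item If the cell has $N$ vertices, of which $k$ are tips, then $N-3k\ge1$. If $\ell=1$, then $N-3k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The possible spurs are listed below.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\text{tip} & \text{base} & \text{depth} & \text{occurs only if}\\ \hline
s_0 & r_0 & i+1 & j \text{ is odd, so that } g\ge2\\
r_i & r_{i-1} & i & g\ge i+1\\
r_{g-1} & s_{g-1} & i & g\ge i+2\\
s_{\ell+1} & s_\ell & \ell+1 & \ell'=i=\ell+1
\end{array}
\]
As $i\ge2$ and $1\le g\le\ell$, these spurs are deep and their bases are distinct. The bases in the fiber of $L$ have height less than $g\le m$, which gives (1). Statement (2) follows from the first row. If $r_1$ is a base, then $i=2<g$ and $j=1$, which gives (3). If $\ell=1$, then $f=g=1$ and $j=0$. Moreover, only the last row can have the base $s_1$. This gives (4).

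For (5), note that $N=\ell+\ell'+2$. If $g\ge i+1$, then $\ell'=\ell\ge i+1\ge3$, and the last row does not occur. Then either $k\le2$ and $N\ge8$, or $k=3$, $\ell\ge4$ and $N\ge10$. If $g\le i$, only the first and last rows can occur, and $N$ is at least $4$, $5$, $7$ for $k=0,1,2$, respectively. Finally, $\ell=1$ implies $k\le1$.
\end{proof}

\subsection{Assembling the cycle}\label{sec:assembly}

Call a vertex $L$ of $C$ \emph{flat} if $\ell(L)=0$. We cut $C$ into \emph{pieces} of one, two, or three consecutive vertices.

If there are no flat vertices, we cut $C$ into pairs. This is possible because $G(Q-z)$ is bipartite. Otherwise, each flat vertex is a piece by itself, and the remaining vertices form paths, which we call \emph{runs}. Let $L_1,\ldots,L_t$ be a run, and write $\ell_k=\ell(L_k)$. By Lemma~\ref{le:rungs}, we have $\ell_1=\ell_t=1$, and the edges joining the run to its flat neighbors are shallow. Fact~\ref{fact:depth} then shows that $t\ge2$. If $t$ is even, we cut the run into pairs. If $t$ is odd, we choose its direction so that
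\begin{align}\label{eq:direction}
\ell_2\ge\ell_{t-1},
\end{align}
we make $L_1,L_2,L_3$ a triple, and we cut the rest into pairs.

For each piece, with first vertex $L$ and last vertex $K$, we shall give a Lehmer path from $L^0$ to $K^0$ in the union of its cells. Joining these paths by the rungs at height $0$ then produces the Lehmer cycle $\widetilde C$.

\medskip
\noindent\emph{A flat vertex.} The path is the single vertex $r_0$. If the flat vertex is a base, we attach $s_0$ to $r_0$.

\medskip
\noindent\emph{A pair $L,K$.} Put $m=\min\{\ell(L),\ell(K)\}\ge1$. If $m<\ell(L)$, then $m=\ell(L)-1$ and the edge $LK$ has depth $\ell(L)$. By Fact~\ref{fact:depth}, no spur at $L$ has this depth. Hence \eqref{eq:m} holds for $L$, and likewise for $K$. We follow $\Rt(L,m)$, cross the rung $L^mK^m$, and follow $\Rt(K,m)$ backward.

\medskip
\noindent\emph{A triple $L_1,L_2,L_3$.} Write $a_h=L_1^h$, $b_h=L_2^h$ and $c_h=L_3^h$. Since $L_1$ has a shallow edge to a flat vertex, the edge $L_1L_2$ is deep. So $a_1b_1$ is a rung. We have $\ell_2\in\{1,2\}$. If $\ell_2=2$, then $L_1L_2$ has depth $2$; thus $L_2L_3$ does not, and $\ell_3\ge2$. In either case,
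\begin{align}\label{eq:triple}
\ell_1=1,\qquad L_1L_2\text{ is deep},\qquad m:=\ell_2\in\{1,2\},\qquad \ell_3\ge m.
\end{align}
As for pairs, $b_mc_m$ is a rung and $\Rt(L_3,m)$ is defined. In Cases~1--3 we describe a path from $a_0$ to $b_m$, and complete it by crossing to $c_m$ and following $\Rt(L_3,m)$ backward.

\begin{enumerate}[label=\emph{Case~\arabic*.}, leftmargin=*, itemsep=4pt, topsep=4pt]
\item \emph{$L_2$ is a base and $\ell_2=2$.} The spur at $L_2$ has depth at least $3$, because $L_1L_2$ has depth $2$. The fiber of its tip is thus $s_0,s_1,s_2$, possibly followed by $s_3$, and there are rungs at heights $0$ and $2$. Follow $\Rt(L_1,1)$ to $a_1$, and continue along
\[
b_1,\ b_0,\ s_0,\ s_1,\ s_2,\ b_2 .
\]
If $s_3$ exists, attach it to $s_2$.

\item \emph{$L_1$ is a base and $L_2$ is plain.} Follow $\Rt(L_1,1)$ to $a_1$, and continue along $b_1,\ldots,b_m$. Attach $b_0$ to $a_0$, which is not yet a base by Lemma~\ref{le:route}(4).

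\item \emph{$L_1$ is plain, and Case~1 does not apply.} Go from $a_0$ to $b_0$, and follow $\Rt(L_2,m)$. Here $L_2$ is plain or $\ell_2=1$, so $b_1$ lies on this route and is not one of its bases. Attach $a_1$ to $b_1$. We call this vertex $b_1$ a \emph{special base}.

\item \emph{$L_1$ and $L_2$ are bases, and $\ell_2=1$.} The edge $L_2L_3$ is deep by Lemma~\ref{le:rungs}(1), since $\ell_2=1\le\ell_3$. Apply (A2) to the flat neighbor of $L_1$ followed by $L_1,L_2,L_3$. It shows that $L_3$ is plain and that $L_2L_3$ has depth at least $3$, whence $\ell_3=1$. The reversed triple $L_3,L_2,L_1$ therefore satisfies \eqref{eq:triple} and the hypothesis of Case~3, and we apply that construction to it.
\end{enumerate}

These cases are exhaustive. From now on we regard Case~4 as an instance of Case~3, with the triple relabeled.

Every vertex of $G(Q)$ is now on $\widetilde C$ or is a tip, and distinct tips have distinct bases. The spurs outside the standard routes are rungs at height $0$ or $1$, and the edges $s_2s_3$ from Case~1. All of them are deep. Thus $\widetilde C$ is a Lehmer cycle satisfying (A1).

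\begin{example}
Let $Q-z$ be the antichain $\{a,b,c\}$, and let $a<z$ be the only relation of $Q$. Take for $C$ the hexagon $bac$, $abc$, $acb$, $cab$, $cba$, $bca$, on which $\ell$ has the values $1,2,2,1,0,0$. There is one run, and it splits into two pairs. The cycle $\widetilde C$ is
\[
bacz,\ bazc,\ abzc,\ abcz,\ acbz,\ aczb,\ cazb,\ cabz,\ cbaz,\ bcaz,
\]
with $azbc$ attached to $abzc$ and $azcb$ attached to $aczb$.
\end{example}

\subsection{Consecutive bases}\label{sec:check}

\begin{lemma}\label{le:A2}
The cycle $\widetilde C$ satisfies \textup{(A2)}.
\end{lemma}

\begin{proof}
Let $u,v,w,x$ be consecutive on $\widetilde C$, with $uv$ shallow and with $v$ and $w$ bases.

A shallow rung on $\widetilde C$ must be one of the rungs $L^mK^m$ or $b_mc_m$, lying over a shallow edge of $C$. By Lemma~\ref{le:rungs}, both fibers then end at height $m\ge2$. The ends of such a rung are not bases: this is Lemma~\ref{le:route}(1) for the standard route of a base, and it is immediate in the other cases. Hence $uv$ is not a rung. It joins the heights $0$ and $1$ of a fiber.

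\smallskip
\emph{Suppose that $v$ has height $0$.} There are three kinds of bases at this height: those over flat vertices, the vertices $a_0$ of Case~2, and the vertices $r_0$ of Lemma~\ref{le:route}(2). The first two kinds are not incident with a shallow edge of $\widetilde C$. So $v=L^0$ is of the third kind, and $\ell(L)\ge2$. The vertex $L$ is an end of its piece, and $w=K^0$, where $K$ is the neighbor of $L$ in the adjoining piece.

As $\ell(K)\ge1$, the vertex $K$ is not flat. Nor is it the vertex $L_1$ of Case~2, whose neighbor outside its piece is flat. Thus $w$ is of the third kind as well, and $wx$ is shallow by Lemma~\ref{le:route}(2).

\smallskip
\emph{Suppose that $v$ has height $1$.} Apart from the special bases, there are three kinds of bases at this height:
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, itemsep=2pt]
\item the vertex $r_1$ in Lemma~\ref{le:route}(3);
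\item the vertex $s_1$ in Lemma~\ref{le:route}(4), where $\ell=1$ and $i=2$;
\item the vertex $r_1$ of $\Rt(L,1)$, where $L$ is plain and $\ell(L)=2$.
\end{enumerate}
If $v$ were of kind (i), then $w$ would not be a base. If $v$ is of kind (ii) or (iii), then $w=K^1$ for some $K$ on $C$ with $\ell(K)=1$. Such a vertex is a base only if it is special. So $v$ or $w$ is the special base $b_1$ of some triple, and three possibilities remain.

First, let $v=b_1$. Then $u=b_0$, so $L_2$ is plain. If $\ell_2=2$, then $w=b_2$ is not a base. Hence $\ell_2=1$ and $w=c_1$. By Lemma~\ref{le:route}(1), this vertex is a base only if it is of kind (iii). Then $wx=c_1c_0$ is shallow.

Second, let $w=b_1$, with $v$ of kind (iii). Then $v=c_1$, $\ell_2=1$ and $\ell_3=2$, so $L_2L_3$ has depth $2$. If $L_2$ is plain, then $wx=b_1b_0$ is shallow. If $L_2$ is a base, its spur has depth at least $3$ by Fact~\ref{fact:depth}. Then $x=s_1$ is plain by Lemma~\ref{le:route}(4), and the rung $wx$ has depth at least $4$.

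Third, let $w=b_1$, with $v$ of kind (ii). Then $\ell_2=1$ and the spur at $L_2$ has depth $2$. The edge $L_2L_3$ is deep because $\ell_2=1\le\ell_3$, so its depth is at least $3$. Hence $\ell_3=1$, the vertex $x=c_1$ is plain, and the rung $wx$ has depth at least $4$.

In each case the conclusion of (A2) holds.
\end{proof}

\subsection{Counting the spurs}\label{sec:count}

\begin{lemma}\label{le:A3}
The cycle $\widetilde C$ satisfies \textup{(A3)}.
\end{lemma}

\begin{proof}
Let $L$ be a vertex of $C$ whose cell has $N$ vertices, $k$ of which are tips of $\widetilde C$. Define
\[
\gain(L)=\begin{cases}N-3k-1 & \text{if $L$ is plain},\\ N-3k+1 & \text{if $L$ is a base}.\end{cases}
\]
If $C$ and $\widetilde C$ have $\sigma$ and $\widetilde\sigma$ spurs, respectively, then
\begin{align}\label{eq:gain}
\sum_{L\in C}\gain(L)=\big(e(Q)-3\widetilde\sigma\big)-\big(e(Q-z)-3\sigma\big).
\end{align}
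It therefore suffices to show that the total gain is nonnegative.

A flat vertex has gain $0$. If the cell of $L$ is covered by $\Rt(L,m)$, then the definition of the route and Lemma~\ref{le:route}(5) give
\begin{align}\label{eq:gain-values}
\gain(L)\ \begin{cases}
=\ell & \text{if $L$ is plain and $m=\ell$},\\
=\ell-3\ge-1 & \text{if $L$ is plain and $m=\ell-1$},\\
\ge2 & \text{if $L$ is a base},\\
\ge3 & \text{if $L$ is a base and $\ell=1$}.
\end{cases}
\end{align}
In a pair, at least one vertex has $m=\ell$. So every pair has nonnegative gain, and the gain is at least $2$ if both vertices have $\ell=1$.

For triples, \eqref{eq:gain-values} and a direct count in the remaining cells give the following lower bounds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|rrr|r}
 & L_1 & L_2 & L_3 & \text{total}\\ \hline
\text{Case 1} & 1 & 5 & -1 & 5\\
\text{Case 2} & 3 & -2 & -1 & 0\\
\text{Case 3, $L_2$ a base} & -2 & 3 & -1 & 0\\
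\text{Case 3, $L_2$ plain, $\ell_2=2$} & -2 & 2 & 0 & 0\\
\text{Case 3, $L_2$ plain, $\ell_2=\ell_3=1$} & -2 & 1 & 1 & 0\\
\text{Case 3, $L_2$ plain, $\ell_2=1$, $\ell_3=2$} & -2 & 1 & -1 & -2
\end{array}
\]
A triple from Case~4 belongs to the third row. So a triple in the last row has the direction of its run $L_1,\ldots,L_t$. Since $\ell_3=2$ and $\ell_t=1$, we have $t\ge5$, and \eqref{eq:direction} gives $\ell_{t-1}=1$. The final pair $L_{t-1},L_t$ then has gain at least $2$, which makes up for the triple. Hence the sum in \eqref{eq:gain} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
The Lehmer cycle $\widetilde C$ of Section~\ref{sec:assembly} satisfies (A1). It satisfies (A2) and (A3) by Lemmas~\ref{le:A2} and~\ref{le:A3}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (1) was noted at the beginning of the proof of Theorem~\ref{th:seed}. Suppose that $P$ is not slim, and let $Q$ be an order ideal given by that theorem. Add the elements of $P\setminus Q$ in the order in which they occur in some linear extension of $P$. Each is maximal at the time it is added. Repeated use of Theorem~\ref{th:lift} therefore yields an admissible Lehmer cycle in $G(P)$, which proves part (2). Deleting one edge of this cycle leaves a Lehmer path.
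\end{proof}

A Lehmer cycle with $\sigma$ spurs gives a closed walk of length $e(P)+\sigma$ through all vertices. This bounds the cost of a complete tour.

\begin{corollary}
If $P$ is not slim, then all linear extensions of $P$ can be visited, returning to the start, with at most $4e(P)/3$ adjacent transpositions.
\end{corollary}

This is again sharp, since the graph \eqref{eq:2+2} requires eight steps. We also record what Theorem~\ref{th:main} says about some familiar graphs.

\begin{corollary}
Each of the following graphs either is a path or has a Lehmer cycle through at least two thirds of its vertices:
\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=*, itemsep=2pt]
\item the permutations of a multiset, joined by exchanges of adjacent distinct letters;
\item the standard Young tableaux of a straight, skew, or shifted shape, joined by exchanges of consecutive entries;
\item the Hasse diagram of an interval in the weak order on a symmetric group;
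\item the Hasse diagram of an interval in Young's lattice.
\end{enumerate}
\end{corollary}

\begin{proof}
Each graph is $G(P)$ for a suitable poset $P$. In (1) we take a disjoint union of chains, and in (2) the poset of boxes of the shape. In (3), the interval $[u,v]$ consists of the linear extensions of the poset in which $x<y$ whenever $x$ precedes $y$ in both $u$ and $v$; see \cite{BW1991}. In (4), encode partitions in a sufficiently large rectangle by their boundary paths, and number the steps of each direction in order. The interval then becomes an interval of the weak order.
\end{proof}

In part (1), the graph is a path only when all letters of the multiset are equal, with at most one exception. Every other multiset has a closed Lehmer traversal. This includes the multisets for which the non-stutter words have a Hamilton path but no Hamilton cycle \cite{Ver2026}, such as those with multiplicities $(2k,1,1)$.

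\section{Outlook}\label{sec:outlook}

A cycle in $G(P)$ contains equally many even and odd permutations. Every Lehmer cycle therefore has at least $\si(P)$ spurs. Our construction makes no attempt to cancel tips of opposite parity, and it is natural to ask how much can be saved by doing so.

\begin{question}
Is there an absolute constant $c$ such that every finite poset $P$ that is not slim has a Lehmer cycle with at most $\si(P)+c$ spurs?
\end{question}

One cannot take $c=0$, since the multisets with multiplicities $(2k,1,1)$ have sign-imbalance $0$ and no Hamilton cycle \cite{Sta1992}.

The proof of Theorem~\ref{th:lift} is constructive. However, the treatment of a run depends on its parity and on both of its ends, whereas the listing of Pruesse and Ruskey~\cite{PR1994} can be produced in constant amortized time.

\begin{question}
Can a Lehmer path in $G(P)$ be generated in constant amortized time and polynomial space?
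\end{question}

Finally, the linear extensions of a poset form a convex set in the Cayley graph of a symmetric group with respect to its adjacent transpositions. Our argument relies on the fibers being paths, which is not the case for the parabolic decompositions of a general Coxeter group.

\begin{question}
Does every convex set in the Cayley graph of a finite Coxeter group, taken with respect to the simple reflections, have a Lehmer path?
\end{question}

\end{document}
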